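\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\si}{\sigma}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Real arrangements with ten lines]{The incidence lattice does not determine $\pi_1$ for real arrangements with ten lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garber, Teicher and Vishne proved that the incidence lattice of a real arrangement of at most 8 lines determines its fundamental groups, and Ye extended this to 9 lines. The smallest published counterexamples have 11 lines over $\C$ and 13 lines over $\mathbb R$. We give two real arrangements of 10 lines with the same lattice and non-isomorphic fundamental groups. Hence 9 is the exact bound, for real and for complex arrangements. The two groups have the same finite quotients and the same nilpotent quotient of class three, but different nilpotent quotients of class four. The proof uses the dilogarithm and needs no computer.
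\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a finite set of lines in $\C^2$, no two of them parallel. Its \emph{affine} and \emph{projective fundamental groups} are $\pi_1(\C^2-\cL)$ and $\pi_1(\C\PP^2-\cL)$. We say that $\cL$ is \emph{real} if its lines are complexifications of real lines. The incidence lattice of $\cL$ determines both groups when there are few lines, but not in general. We are interested in the number of lines at which this changes.

Fan \cite{Fa} showed that the lattice determines the projective group for up to 6 lines. Garber, Teicher and Vishne \cite{GTV} treated both groups for real arrangements of up to 8 lines, by a computer enumeration of wiring diagrams. The study of moduli spaces then gave the result for complex arrangements of up to 8 lines (Nazir and Yoshinaga \cite{NY}) and of 9 lines (Ye \cite{Ye}). Moduli spaces for 10 lines were studied in \cite{ATY} and \cite{ACTY}, where the question was left open.

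In the other direction, Rybnikov \cite{Ry} found two complex arrangements of 13 lines with the same lattice and different groups. The number was lowered to 12 in \cite{ACGM}, and to 11 by Guerville-Ball\'e \cite{Gu}. These examples are not real. A real example, with 13 lines, is due to Artal Bartolo, Guerville-Ball\'e and Viu-Sos \cite{AGV}. There is also a real pair with 11 lines \cite{ACCM}, but what is distinguished in that paper is the embedding in $\C\PP^2$.

\medskip

The purpose of this paper is to close both gaps. Take the five sides and the five diagonals of a regular pentagon, together with the line at infinity. Remove a side to get $\cL^+$, or a diagonal to get $\cL^-$. These projective arrangements have 10 lines and isomorphic lattices, and we prove that their fundamental groups are not isomorphic. We conclude that \emph{the incidence lattice determines the affine and projective groups of all arrangements of $\ell$ lines if and only if $\ell\le 9$, in the real case as well as in the complex case} (Theorem \ref{main}).

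The outline of the proof is Rybnikov's: first show that an isomorphism may be assumed trivial on homology, and then exclude such isomorphisms in a nilpotent quotient. Using resonance components for the first step is an idea of Marco Buzun\'ariz \cite{Ma}, and breaking the symmetry of a pentagonal arrangement over $\Q(\sqrt5)$ is an idea of \cite{ACCM}. The second step is new. Rybnikov's quotients, of class three, are isomorphic for our pair. We work in class four, where an isomorphism gives a derivation of the holonomy Lie algebra. The lattice forces a certain coefficient of this derivation to vanish, whereas two classical values of the dilogarithm show that its real part lies in $-\frac45\pi^2+\pi^2\Z$.

\medskip

Section \ref{defs} describes the two arrangements and the algebraic objects attached to their lattice. In Section \ref{homology} we find the possible actions of an isomorphism on homology. Section \ref{derivations} contains the vanishing result for derivations. The two groups are compared in Section \ref{groups}, and Section \ref{any} deals with an arbitrary number of lines.

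\section{Two arrangements and their combinatorial objects}\label{defs}

\subsection{The incidence lattice}
Let $\vartheta=\pi/5$ for $\cL^+$ and $\vartheta=2\pi/5$ for $\cL^-$, and put $P_j=(\cos 2j\vartheta,\sin 2j\vartheta)$ for $j\in\Z/5$. The arrangement $\cL^\pm\subset\C\PP^2$ consists of the line at infinity $e$ and the lines
\[
\begin{array}{lllll}
a=P_0P_1,& b=P_0P_2,& c=P_1P_2,& d=P_1P_3,& f=P_1P_4,\\
a'=P_0P_4,& b'=P_0P_3,& c'=P_4P_3,& d'=P_4P_2.&
\end{array}
\]
The missing line $P_2P_3$ is a side of the pentagon for $\cL^+$ and a diagonal for $\cL^-$. A prime on a line, or on an expression in the lines, denotes the action of the reflection $P_j\mapsto P_{-j}$. Thus $e'=e$ and $f'=f$.

The lines $P_iP_j$ and $P_kP_l$ have the same direction exactly when $i+j=k+l$ in $\Z/5$. So both arrangements have the multiple points
\[
\begin{array}{lll}
P_0=\{a,a',b,b'\},& P_1=\{a,c,d,f\},& P_4=\{a',c',d',f\},\\
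P_2=\{b,c,d'\},& Q_1=\{e,a,d'\},& Q_3=\{e,b',c\},\\
P_3=\{b',c',d\},& Q_4=\{e,a',d\},& Q_2=\{e,b,c'\}.
\end{array}
\]
The remaining pairs of lines are
\begin{equation}\label{simple}
ef,\quad fb,\quad fb',\quad bd,\quad b'd',\quad dd',\quad ac',\quad a'c,\quad cc'.
\end{equation}
They form a graph with no triangles, so each of them is a \emph{simple} point, that is, a point on exactly two lines. Hence $\cL^+$ and $\cL^-$ have the same lattice, of signature $[2^93^64^3]$ in the notation of \cite{GTV}.

We write $G^\pm=\pi_1(\C\PP^2-\cL^\pm)$, and denote the lower central series of a group $G$ by $\gamma_1G=G$, $\gamma_{j+1}G=[\gamma_jG,G]$.

\subsection{The holonomy Lie algebra}
Let $\fh=\bigoplus_{j\ge1}\fh_j$ be the graded complex Lie algebra with a generator $x_L$ for each of the ten lines, and with relations
\[
\sum_L x_L=0,\qquad [x_L,x_p]=0\quad(p\in L).
\]
Here $p$ is an intersection point and $x_p=\sum_{N\ni p}x_N$. Put $\fn=\fh/\fh_{\ge5}$, and let $l_L$ be a linear form defining $L$.

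\begin{thm}[\cite{Ch}, \cite{Ko}]\label{kohno}
The form $\Omega=\sum_L x_L\,\mathrm d\log l_L$ on $\C\PP^2-\cL^\pm$ is flat. Its monodromy
\[
\rho^\pm:G^\pm\to\exp\fn,\qquad \rho^\pm(\beta)=1+\int_\beta\Omega+\int_\beta\Omega\,\Omega+\cdots,
\]
identifies $\exp\fn$ with the complex Malcev completion of $G^\pm/\gamma_5G^\pm$.
\end{thm}

A meridian of $L$ is sent to $\exp(2\pi i\,x_L+\cdots)$. We identify $H_1(G^+)$ and $H_1(G^-)$ by the names of the lines.

Let $V=\fh_1^*$. We write its elements as linear combinations of the ten letters $a,a',\dots,e,f$ with coefficient sum zero, so that $v(x_L)$ is the coefficient of $L$ in $v$. Products are taken in the exterior algebra, and the sign $\wedge$ is often omitted. Thus $(uv)(x,y)=u(x)v(y)-u(y)v(x)$. Put
\[
I=\{\omega\in\Lambda^2V:\ \omega(x_L,x_p)=0\text{ whenever }p\in L\}.
\]
This is the kernel of the cup product on $H^1(\C\PP^2-\cL^\pm;\C)=V$. We identify $I$ with $\fh_2^*$ by $\omega([x,y])=\omega(x,y)$.

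\subsection{Pencils}
Write $\tr{u,v,w}=uv+vw+wu=(u-w)(v-w)$. For $\si=\tr{u,v,w}$, let $U_\si$ be the plane spanned by $u-w$ and $v-w$. Two kinds of elements of $I$ have this form, and we call them \emph{pencils}.

Three concurrent lines give a \emph{local pencil} $\tr{A,B,C}$. Next, suppose that four points in general position are joined by six lines of the arrangement. These lines form three opposite pairs, which can be named so that the four \emph{base points} lie on $\{A,B,C\}$, $\{A,\bar B,\bar C\}$, $\{\bar A,B,\bar C\}$ and $\{\bar A,\bar B,C\}$. They give the \emph{conic pencil}
\begin{equation}\label{five}
\tr{A+\bar A,B+\bar B,C+\bar C}=\tr{A,B,C}+\tr{A,\bar B,\bar C}+\tr{\bar A,B,\bar C}+\tr{\bar A,\bar B,C}.
\end{equation}

We shall use the local pencils
\[
\begin{array}{lll}
\si_0=\tr{c,d,f},&\si_1=\tr{b,c,d'},&\si_2=\tr{e,a,d'},\\
\si_3=\tr{e,c,b'},&\si_4=\tr{a,f,c},&\si_5=\tr{a,d,f},\\
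\si_6=\tr{a,c,d},&\si_7=\tr{a,b,a'},&\si_8=\tr{b',b,a},
\end{array}
\]
and their reflections $\si_{t'}=(\si_t)'$. They satisfy the following relations, the first four of which are instances of \eqref{five}:
\begin{align*}
\si_K:=\tr{a+d',\,b+f,\,a'+c}&=\si_7+\si_4+\si_1+\si_{5'},\tag{$K$}\\
\si_S:=\tr{b+e,\,a+c,\,b'+d'}&=\si_8+\si_1+\si_2+\si_3,\tag{$S$}\\
\si_T:=\tr{a+e,\,a'+c,\,b'+d}&=\si_{7'}+\si_6+\si_{2'}+\si_3,\tag{$T$}\\
\si_R:=\tr{a+a',\,d+d',\,f+e}&=\si_5+\si_2+\si_{2'}+\si_{5'},\tag{$R$}\\
\si_0&=\si_4+\si_5+\si_6,\tag{$X$}\\
0&=\si_7+\si_{7'}+\si_8+\si_{8'}.\tag{$Y$}
\end{align*}
With the reflected relations $K',S',T',X'$, there are ten relations. The right-hand sides involve the sixteen pencils $\si_t$ with $t\in\mathcal T=\{1,\dots,8,1',\dots,8'\}$. Each of these occurs in the decomposition of a conic pencil.

\section{The action on homology}\label{homology}

A subspace $U\subset V$ is \emph{isotropic} if $\Lambda^2U\subset I$. A maximal isotropic subspace of dimension at least two is called a \emph{component}; these are the components of the resonance variety. The planes $U_\si$ are isotropic. So is the space $U_p$ of elements supported on the lines through a multiple point $p$.

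\begin{thm}[\cite{LY}, {\cite[Section 2]{FY}}]\label{multinet}
Let $U$ be a component of dimension $q-1$. There are $q$ disjoint classes of lines, and positive weights $m_L$ on these lines, with the following properties.
\begin{enumerate}
\item All classes have the same total weight $D$, and $U$ is spanned by the differences of the $q$ sums $\sum m_LL$ taken over the classes.
\item If lines of different classes meet at $p$ (a \emph{base point}), then the lines through $p$ have the same total weight $n_p$ in each class.
\item $\sum_p n_p^2=D^2$, and $\sum_{p\in L}n_p=D$ for every line $L$ in a class.
\end{enumerate}
\end{thm}

\begin{lem}\label{components}
The components of dimension at least three are $U_{P_0},U_{P_1},U_{P_4}$. Their sum is $V_0=\{v\in V:v(x_e)=0\}$. The components not contained in $V_0$ are the four spaces $U_{Q_j}$ and the planes of $\si_R,\si_S,\si_{S'},\si_T,\si_{T'}$.
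\end{lem}

\begin{proof}
A component with a single base point $p$ is $U_p$. Assume that there are several base points. By (3), each line in a class contains at least two of them. If $q\ge4$, all base points are quadruple, and the four lines through one of them lead to four others. This is impossible, which proves the first statement. The second is clear.

Now let $q=3$, let $e$ belong to one class, and call the other two classes $\mathcal A$ and $\mathcal B$. Suppose that $k\ge2$ of the points $Q_j$ are base points. Each of them contributes one line to $\mathcal A$ and one to $\mathcal B$, of weight $m_e$, and these are all the lines of $\mathcal A\cup\mathcal B$. A point where $\mathcal A$ meets $\mathcal B$ is not simple, and lies on equally many lines of each.

If $k=4$, then \eqref{simple} forces the two classes to be $\{a,c',c,a'\}$ and $\{b,d,d',b'\}$. This fails at $P_1$.

If $k=3$, exactly three of the six lines pass through $P_0$, so they form one class. Only two lines through the $Q_j$ are unused. Hence one of the simple points $ac',a'c,bd,b'd'$ lies on lines of both classes, a contradiction.

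If $k=2$, the four lines bound a parallelogram, and the other two base points are opposite vertices. By (2) and (3), the third class consists of $e$ and the diagonal joining these vertices, with equal weights. The pairs $Q_1Q_4$, $Q_1Q_3$, $Q_4Q_2$, $Q_4Q_3$, $Q_1Q_2$ give the diagonals $f,b,b',a,a'$ and the five listed pencils. In each case the other diagonal ends at a simple point, so it is not in the arrangement. For $Q_2Q_3$, one diagonal ends at the simple point $cc'$, and the other is the missing line $P_2P_3$.

Conversely, each listed space is isotropic, hence lies in a component, and by the above it equals that component.
\end{proof}

\begin{prop}\label{rigid}
If $G^+/\gamma_5G^+\cong G^-/\gamma_5G^-$, then some isomorphism between these groups is the identity on $H_1$.
\end{prop}

\begin{proof}
By Theorem \ref{kohno}, an isomorphism induces an automorphism $\Phi$ of $V$ which preserves $I$. So $\Phi$ permutes the components. In particular it permutes $U_{P_0},U_{P_1},U_{P_4}$ and preserves $V_0$. Each of the nine components not contained in $V_0$ meets $V_0$ in a line. The table shows which of the spaces $V_{ij}=U_{P_i}\oplus U_{P_j}$ contain that line. The other four rows are obtained by reflection.
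\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Component & Generator of the line & Contained in\\
\hline\hline
$U_{Q_1}$ & $a-d'$ & $V_{04},\ V_{14}$\\
$U_{Q_3}$ & $b'-c$ & $V_{01}$\\
$U_{\si_T}$ & $a'+c-b'-d$ & $V_{01}$\\
$U_{\si_R}$ & $a+a'-d-d'$ & $V_{14}$\\
$U_{\si_S}$ & $a+c-b'-d'$ & none\\
\hline
\end{tabular}
\end{center}
Thus $\Phi$ preserves the pair $\{U_{Q_1},U_{Q_4}\}$. The reflection is a homeomorphism of the complement, so we may assume that $\Phi$ preserves each member of this pair. It then preserves each of $U_{P_0},U_{P_1},U_{P_4}$, and the pair $\{U_{Q_3},U_{\si_T}\}$.

Up to a scalar, the only linear relation between elements of $U_{P_0},U_{P_1},U_{P_4}$ is
\[
(a-a')+(f-a)+(a'-f)=0.
\]
Hence $\Phi$ multiplies these three elements by a common scalar. The scalar is $\pm1$, because $\Phi$ preserves integral cohomology. Complex conjugation is a homeomorphism of the complement acting as $-1$, so we may assume that the scalar is $1$.

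The element $a'-d=(a'-a)+(a-d)\in U_{P_0}\oplus U_{P_1}$ spans $U_{Q_4}\cap V_0$. It is therefore an eigenvector, and its first summand shows that it is fixed. Similarly $a-d'$ is fixed. The decomposition $a'-a=(e-a)+(a'-e)\in U_{Q_1}\oplus U_{Q_4}$ shows that $e-a$ and $e-a'$ are fixed.

Next, $\Phi(e-c)\in(e-a)+U_{P_1}$. This affine space misses $U_{\si_T}$ and meets $U_{Q_3}$ only in $e-c$. So $\Phi$ preserves $U_{Q_3}$ and fixes $e-c$. Then $\Phi(e-b')$ lies in $U_{Q_3}\cap((e-a)+U_{P_0})=\{e-b'\}$. In the same way $e-c'$ and $e-b$ are fixed. The fixed elements we have found span $V$.
\end{proof}

\section{Derivations of the holonomy Lie algebra}\label{derivations}

Throughout this section, $\delta_j$ is a derivation of $\fn$ which raises degrees by $j$.

\subsection{Linear forms in degrees three and four}

\begin{lem}\label{forms}
\begin{enumerate}
\item A tensor $E=\sum_i\omega_i\otimes u_i\in I\otimes V$ with $\sum_i\omega_iu_i=0$ defines a linear form on $\fh_3$, by $E([y,x])=\sum_i\omega_i(y)u_i(x)$ for $y\in\fh_2$, $x\in\fh_1$.
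\item Let $E_j=\sum_i\omega_{ij}\otimes u_{ij}$ be such tensors, and let $v_j\in V$. If
\[
W=\sum_{i,j}\omega_{ij}\otimes u_{ij}v_j
\]
is a skew-symmetric element of $I\otimes I$, then $\sum_j(E_j\circ\delta_2)\wedge v_j\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\fh$ is generated by $\fh_1$ with quadratic relations, so $H_2(\fh)$ is concentrated in degree two. Hence, in degrees at least three, $\fh$ is the quotient of $\Lambda^2\fh$ by the Jacobi relations. In degree three this gives (1).

In degree four, put $F([z,x])=\sum_jE_j(z)v_j(x)$ for $z\in\fh_3$, $x\in\fh_1$, and $F([y,\tilde y])=W(y,\tilde y)$ for $y,\tilde y\in\fh_2$. By the definition of $W$, this respects the relations
\[
[y,[x,\tilde x]]=[[y,x],\tilde x]-[[y,\tilde x],x].
\]
So $F$ is a linear form on $\fh_4$. The value of $\sum_j(E_j\circ\delta_2)\wedge v_j$ on $(x,\tilde x)$ is $F(\delta_2[x,\tilde x])$, which vanishes if $[x,\tilde x]=0$.
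\end{proof}

For a pencil $\si$ and $u\in U_\si$ we have $\si u=0$. So we can define
\[
M_\si:U_\si\to V,\quad M_\si u=(\si\otimes u)\circ\delta_2,\qquad\text{and}\qquad\nu_\si=\si\circ\delta_1\in V.
\]

\begin{lem}\label{support}
For $u\in U_\si$ we have $M_\si u\wedge u\in I$. Let $N$ be a line of the arrangement. If $\si$ is local and $N$ avoids its common point, or if $\si$ is conic and $N$ is not one of its six lines, then $M_\si u$ and $\nu_\si$ vanish on $x_N$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{forms} with $W=0$. Also $\nu_\si\wedge u\in I$, since its value on $(x,\tilde x)$ is $(\si\otimes u)(\delta_1[x,\tilde x])$.

In both cases $N$ meets a line of the pencil at a point $p$ other than the common point or the base points. (In the conic case $N$ contains at most one base point.) Then $U_\si$ vanishes on $x_N$ but not on $x_p$. Evaluation on $(x_N,x_p)$ gives $(M_\si u)(x_N)\,u(x_p)=0$ and $\nu_\si(x_N)\,u(x_p)=0$ for all $u\in U_\si$, and the lemma follows.
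\end{proof}

\subsection{Conic pencils}

\begin{prop}\label{scalar}
Let $\si=\tau_0+\tau_1+\tau_2+\tau_3$ be a conic pencil, decomposed as in \eqref{five}. Then $\nu_{\tau_j}\in U_{\tau_j}$. Moreover, $M_\si$ and $M_{\tau_j}$ are multiplications by scalars $\mu_\si$ and $\mu_{\tau_j}$, and $\mu_\si=\sum_j\mu_{\tau_j}$.
\end{prop}

\begin{proof}
Write $M=M_\si$, $M_j=M_{\tau_j}$ and $\theta=(A-\bar A)(B+\bar B-A-\bar A)$. Expanding, we find
\begin{align*}
\theta+\tau_3&=(A-C)(\bar B-\bar A)+(B-A)(\bar A-A),\\
\theta+\tau_2&=(A-\bar C)(B-\bar A)+(\bar B-A)(\bar A-A),\\
\theta-\tau_1&=(\bar C-\bar A)(\bar B-A)+(B-\bar A)(\bar A-A),\\
\theta-\tau_0&=(C-\bar A)(B-A)+(\bar B-\bar A)(\bar A-A),\\
-\theta&=(A+\bar A-B-\bar B)(\bar A-A).
\end{align*}
Tensor these five rows on the left with $\tau_0,\tau_1,\tau_2,\tau_3,\si$ respectively. The sum is the skew tensor $\tau_0\otimes\tau_3+\tau_1\otimes\tau_2-\tau_2\otimes\tau_1-\tau_3\otimes\tau_0$. By Lemma \ref{forms}, $I$ contains
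\begin{align*}
\omega={}&M_0(A-C)\wedge(\bar B-\bar A)+M_1(A-\bar C)\wedge(B-\bar A)\\
&+M_2(\bar C-\bar A)\wedge(\bar B-A)+M_3(C-\bar A)\wedge(B-A)+\zeta\wedge(\bar A-A),
\end{align*}
where
\[
\zeta=M_0(B-A)+M_1(\bar B-A)+M_2(B-\bar A)+M_3(\bar B-\bar A)-M(B+\bar B-A-\bar A).
\]
We may permute the three pairs of lines, and take any base point as that of $\tau_0$. Every consequence of $\omega\in I$ remains true under these symmetries.

\smallskip
\emph{Step 1: each of the five maps preserves its plane.} By Lemma \ref{support}, $Mu$ is supported on the six lines. Evaluating $Mu\wedge u$ at the point $A\cap\bar A$ shows that $A$ and $\bar A$ have the same coefficient in $Mu$. By symmetry $Mu\in U_\si$.

For $M_0$ and $\nu_{\tau_0}$, Lemma \ref{support} leaves only a possible fourth line $N$ through the base point of $\tau_0$. The lemma does apply to $N$ and the other four pencils. So $\nu_{\tau_0}=\nu_\si-\nu_{\tau_1}-\nu_{\tau_2}-\nu_{\tau_3}$ vanishes on $x_N$. The point $p=N\cap\bar B$ lies on none of the other five lines, and $\omega(x_N,x_p)=0$ says that $M_0(A-C)$ vanishes on $x_N$. By symmetry so does $M_0(A-B)$. This proves Step 1 and the claim about $\nu_{\tau_j}$.

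\smallskip
\emph{Step 2: the maps are scalar.} Number the pairs $\{A,\bar A\},\{B,\bar B\},\{C,\bar C\}$ by $1,2,3$. This identifies each of the five planes with the plane of coordinate sum zero in $\C^3$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis, and let $[\,\cdot\,]_k$ be the $k$th coordinate. An endomorphism $H$ of this plane is scalar if $[H(\epsilon_i-\epsilon_j)]_k=0$ whenever $\{i,j,k\}=\{1,2,3\}$, because it then has three invariant lines.

By Step 1, $\omega$ involves only the six lines. So it vanishes on $(x_A,x_{\bar A})$, on $(x_B,x_{\bar B})$ and on $(x_C,x_A+x_B)$. The first of these evaluations gives
\begin{equation}\label{AA}
\sum_j[M_j(\epsilon_2+\epsilon_3-2\epsilon_1)]_1=2[M(\epsilon_2-\epsilon_1)]_1.
\end{equation}
The left-hand side is symmetric in the pairs 2 and 3. Hence $[M(\epsilon_2-\epsilon_3)]_1=0$, and by symmetry $M$ is scalar.

Put $m_j=[M_j(\epsilon_1-\epsilon_3)]_2$. The second evaluation gives $m_0-m_1-m_2+m_3=0$. Exchanging the pairs 1 and 3 turns this into $m_0-m_3-m_2+m_1=0$. So $m_0=m_2$. The third evaluation gives $\zeta(x_C)=0$, that is, $[(M_0+M_3)(\epsilon_2-\epsilon_1)]_3=0$. Exchanging the pairs 2 and 3 turns this into $m_0+m_2=0$. Thus $m_0=0$, and by symmetry every $M_j$ is scalar. Now \eqref{AA} reads $\sum_j\mu_{\tau_j}=\mu_\si$.
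\end{proof}

\subsection{The quadruple point $P_0$}
Proposition \ref{scalar} gives a number $\mu_t=\mu_{\si_t}$ for each $t\in\mathcal T$. These numbers respect the seven conic relations. The key fact is that they also respect $(Y)$.

\begin{prop}\label{key}
The number $\lambda=\mu_7+\mu_{7'}+\mu_8+\mu_{8'}$ is zero.
\end{prop}

\begin{proof}
\emph{Step 1: one more linear form on $\fh_3$.} Put
\[
\begin{array}{llll}
u_1=c'-e,&u_2=c-b,&u_3=a-c',&u_4=c'-d',\\
u_5=c'-a',&u_6=c'-b',&u_7=e-d',&u_8=0,
\end{array}
\]
and $u_{t'}=(u_t)'$. We claim that $\sum_{t\in\mathcal T}\si_tu_t=0$. The substitution $e=0$ is injective on $V$, so it is enough to check this after making it. One gets
\[
\sum_{t=1}^8\si_tu_t=Z-Z'+fcc'-faa',
\]
where $Z=bcc'+cd'c'+d'bc'+dfc'-afd'-ada'-dab'$. The reflection changes the sign of this expression, which proves the claim. So $E=\sum_{t\in\mathcal T}\si_t\otimes u_t$ is a linear form on $\fh_3$.

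\smallskip
\emph{Step 2: a source of relations.} Choose $w,v,\tilde v\in V$, and attach an element of $\Lambda^2V$ to each of the ten relations, as follows. For each of the seven conic relations $C$, take $\theta_C\in U_{\si_C}\wedge V$. Take $\theta_X=(c-f)v$ and $\theta_{X'}=(c'-f)\tilde v$, and let $\theta_Y$ be arbitrary. For $t\in\mathcal T$, let $\Theta_t$ be the sum of the forms attached to the relations in which $\si_t$ occurs:
\[
\begin{array}{ll}
\Theta_1=\theta_K+\theta_S,&\Theta_2=\theta_S+\theta_{T'}+\theta_R,\\
\Theta_3=\theta_S+\theta_T,&\Theta_4=\theta_K+\theta_X,\\
\Theta_5=\theta_{K'}+\theta_R+\theta_X,\qquad&\Theta_6=\theta_T+\theta_X,\\
\Theta_7=\theta_K+\theta_{T'}+\theta_Y,&\Theta_8=\theta_S+\theta_Y.
\end{array}
\]
For $\Theta_{t'}$ one reflects the names of the relations, with $R'=R$ and $Y'=Y$. Call the choice \emph{admissible} if there is a skew-symmetric matrix $(\kappa_{ts})_{t,s\in\mathcal T}$ such that
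\begin{equation}\label{adm}
\eta_t:=\Theta_t+u_tw-\sum_s\kappa_{ts}\si_s\ \in\ U_{\si_t}\wedge V\qquad(t\in\mathcal T).
\end{equation}
Condition \eqref{adm} says that $\eta_t$ vanishes when the three letters of $\si_t$ are set equal to zero. We call this substitution \emph{reduction}.

For an admissible choice, the ten relations give
\begin{multline*}
\sum_t\si_t\otimes\eta_t-\sum_C\si_C\otimes\theta_C-\si_0\otimes\theta_X-\si_{0'}\otimes\theta_{X'}-\sum_t\si_t\otimes u_tw\\
=-\sum_{t,s}\kappa_{ts}\,\si_t\otimes\si_s.
\end{multline*}
This is a tensor $W$ as in Lemma \ref{forms}. Therefore $I$ contains
\[
\sum_t\mu_t\eta_t-\sum_C\mu_{\si_C}\theta_C-M_{\si_0}(c-f)\wedge v-M_{\si_{0'}}(c'-f)\wedge\tilde v-(E\circ\delta_2)\wedge w.
\]
Substitute \eqref{adm}. The terms $\si_s$ lie in $I$, and the terms $\theta_C$ cancel by Proposition \ref{scalar}. What remains is
\begin{equation}\label{master}
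\lambda\,\theta_Y+\psi\wedge v+\tilde\psi\wedge\tilde v+\chi\wedge w\ \in\ I,
\end{equation}
where
\begin{align*}
\psi&=(\mu_4+\mu_5+\mu_6)(c-f)-M_{\si_0}(c-f),\\
\tilde\psi&=(\mu_{4'}+\mu_{5'}+\mu_{6'})(c'-f)-M_{\si_{0'}}(c'-f),
\end{align*}
and $\chi=\sum_t\mu_tu_t-E\circ\delta_2$. These three elements of $V$ depend only on $\delta_2$.

\smallskip
\emph{Step 3: the first choice.} Take $w=\tilde v=0$, $v=a'-d'$, and
\[
\begin{array}{ll}
\theta_S=(a+c-b'-d')(a'-a),\qquad&\theta_T=(a+e-a'-c)(d'-a),\\
\theta_R=(a+a'-d-d')(c-a),&\theta_Y=(b-a')(d'-c),
\end{array}
\]
with $\theta_K=\theta_{K'}=\theta_{S'}=\theta_{T'}=0$. In each row of the following table, the third entry is also the reduction of the fourth.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & Set to zero & Reduction of $\Theta_t$ & $\sum_s\kappa_{ts}\si_s$\\
\hline\hline
$1$ & $b,c,d'$ & $(a-b')(a'-a)$ & $\si_{7'}$\\
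$2$ & $e,a,d'$ & $(c-b')a'+(a'-d)c$ & $\si_6+\si_{7'}$\\
$3$ & $e,c,b'$ & $(a-d')(a'-a)+(a-a')(d'-a)$ & $0$\\
$5$ & $a,d,f$ & $(a'-d')c+c(a'-d')$ & $0$\\
$6$ & $a,c,d$ & $(e-a')d'-f(a'-d')$ & $-\si_2-\si_{5'}$\\
$8$ & $b',b,a$ & $(c-d')a'-a'(d'-c)$ & $0$\\
$2'$ & $e,a',d$ & $(a-c)(d'-a)+(a-d')(c-a)$ & $0$\\
$5'$ & $a',d',f$ & $(a-d)(c-a)$ & $\si_6$\\
$7'$ & $a',b',a$ & $(e-c)d'+b(d'-c)$ & $-\si_1-\si_2$\\
\hline
\end{tabular}
\end{center}
For the other seven values of $t$, every summand of $\Theta_t$ reduces to zero, and we take $\kappa_{ts}=0$. The matrix $\kappa$ is skew, so the choice is admissible. Since $a'c$ is a simple point, the form \eqref{master} vanishes on $(x_c,x_{a'})$. This gives $-\lambda+\psi(x_c)=0$. The reflected choice is admissible too, so
\begin{equation}\label{psi}
\psi(x_c)=\tilde\psi(x_{c'})=\lambda.
\end{equation}

\smallskip
\emph{Step 4: the second choice.} Put $g=c'-a'$, so that $g'=c-a$. Take $w=a-a'$, $v=2g$, $\tilde v=-2g'$, and
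\[
\begin{array}{ll}
\theta_K=2(a+d'-a'-c)g,\qquad&\theta_S=(b+e-a-c)g,\\
\theta_T=(a'+c-b'-d)g,&\theta_Y=g'g+\tr{e,a',a}.
\end{array}
\]
Let $\theta_R=0$, and $\theta_{C'}=-(\theta_C)'$ for $C=K,S,T$. The table is now the following.
\begin{center}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$t$ & Set to zero & Reduction of $\Theta_t+u_tw$ & $\sum_s\kappa_{ts}\si_s$\\
\hline\hline
$1$ & $b,c,d'$ & $(a-2a'+e)g+(c'-e)(a-a')$ & $-\si_2+\si_7+\si_{3'}-\si_{6'}$\\
$2$ & $e,a,d'$ & $(b-c)g-(c'-b)c-(c-b)a'$ & $\si_1-\si_{3'}$\\
$3$ & $e,c,b'$ & $(b-a+a'-d)g+(a-c')(a-a')$ & $\si_{1'}-\si_{2'}-\si_{3'}+\si_{8'}$\\
$4$ & $a,f,c$ & $2(d'-a')g-(c'-d')a'$ & $-\si_{4'}-\si_{5'}-2\si_{6'}$\\
$5$ & $a,d,f$ & $2gc+2cg-c'a'$ & $-\si_{4'}$\\
$6$ & $a,c,d$ & $(a'-b'-2f)g-(c'-b')a'$ & $-\si_{1'}-2\si_{4'}-2\si_{7'}$\\
$7$ & $a,b,a'$ & $2(d'-c)c'-(c'-d')c+cc'$ & $-\si_1-2\si_{6'}$\\
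$8$ & $b',b,a$ & $(e-c)g+cg+ea'$ & $\si_{3'}$\\
\hline
\end{tabular}
\end{center}
We have $\Theta_{t'}+u_{t'}w=-(\Theta_t+u_tw)'$. So the other eight rows hold with $\kappa_{t's'}=-\kappa_{ts}$ and $\kappa_{t's}=-\kappa_{ts'}$, for $1\le t,s\le8$. The table shows that the block $(\kappa_{ts})$ is skew and the block $(\kappa_{ts'})$ is symmetric. Hence the whole matrix is skew, and the choice is admissible.

Since $cc'$ is a simple point, the form \eqref{master} vanishes on $(x_c,x_{c'})$. As $w$ vanishes on both vectors, this says that
\[
\lambda+2\psi(x_c)+2\tilde\psi(x_{c'})=0.
\]
By \eqref{psi}, $5\lambda=0$.
\end{proof}

\section{Comparison of the fundamental groups}\label{groups}

\subsection{The line minus three points}
Let $\ff$ be the free nilpotent complex Lie algebra of class three on $\xi_0,\xi_1$, and put $\xi_{01}=[\xi_0,\xi_1]$. For a path $\beta$ in $\C-\{0,1\}$, let $\Pi(\beta)\in\exp\ff$ be the series of iterated integrals of
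\[
\Omega_0=\xi_0\,\mathrm d\log z+\xi_1\,\mathrm d\log(1-z)
\]
along $\beta$. Write
\[
\log\Pi(\beta)\equiv\Delta_0(\beta)\xi_0+\Delta_1(\beta)\xi_1+J(\beta)\xi_{01}\pmod{\ff_3}.
\]
Here $\Delta_0$ and $\Delta_1$ are the increments of $\log z$ and $\log(1-z)$. If they are regarded as functions along the path, then $J(\beta)=\frac12\int_\beta(\Delta_0\,\mathrm d\Delta_1-\Delta_1\,\mathrm d\Delta_0)$. For $\beta$ followed by $\tilde\beta$ we have $\Pi(\beta\tilde\beta)=\Pi(\beta)\Pi(\tilde\beta)$, and so
\begin{equation}\label{bch}
J(\beta\tilde\beta)=J(\beta)+J(\tilde\beta)+\tfrac12\bigl(\Delta_0(\beta)\Delta_1(\tilde\beta)-\Delta_1(\beta)\Delta_0(\tilde\beta)\bigr).
\end{equation}

Let $\varphi=(1+\sqrt5)/2$, $z^+=-\varphi$ and $z^-=1/\varphi$. Note that $1-z^\pm=(z^\pm)^2$. Let $\Gamma^\pm\subset\exp\ff$ be the image of $\pi_1(\C-\{0,1\},z^\pm)$ under $\Pi$.

\begin{lem}\label{dilog}
Let $y=y_1+\mu\xi_{01}$, with $y_1\in\ff_1$. If $\exp(y)\,\Gamma^+\exp(-y)=\Gamma^-$, then $\re\mu\in-\pi^2/5+\pi^2\Z$.
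\end{lem}

\begin{proof}
We first show that the normalizer of $\Gamma^-$ is $\Gamma^-\cdot\exp\ff_3$. The group $\Gamma^-$ has two generators, whose logarithms have leading terms $2\pi i\xi_0$ and $2\pi i\xi_1$. So the leading terms of its elements of degree two and three form the lattices
\[
(2\pi i)^2\,\Z\xi_{01}\qquad\text{and}\qquad(2\pi i)^3\bigl(\Z[\xi_{01},\xi_0]+\Z[\xi_{01},\xi_1]\bigr).
\]
Let $h$ normalize $\Gamma^-$. Its commutators with the two generators lie in $\Gamma^-$. Hence the degree one part of $\log h$ lies in $2\pi i(\Z\xi_0+\Z\xi_1)$, and we can remove it by multiplying $h$ by an element of $\Gamma^-$. The commutators with the generators now show that the degree two part lies in $(2\pi i)^2\Z\xi_{01}$, so it can be removed as well.

Let $\beta_0$ be a path from $z^-$ to $z^+$ through the upper half-plane. Then $\exp(y)\Pi(\beta_0)^{-1}$ normalizes $\Gamma^-$. Therefore $\mu=J(\beta\beta_0)$ for some loop $\beta$ based at $z^-$.

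Along $\beta_0$ we have $\Delta_0(\beta_0)=2\log\varphi+\pi i$ and $\Delta_1(\beta_0)=4\log\varphi$. The Rogers dilogarithm $\mathcal R(z)=\Li_2(z)+\frac12\log z\log(1-z)$ is a primitive of
\[
\tfrac12\bigl(\log z\,\mathrm d\log(1-z)-\log(1-z)\,\mathrm d\log z\bigr).
\]
We use the classical values \cite[Chapter 1]{Le}
\[
\Li_2(1/\varphi)=\frac{\pi^2}{10}-\log^2\varphi,\qquad\Li_2(-\varphi)=-\frac{\pi^2}{10}-\log^2\varphi.
\]
They give $\mathcal R(z^-)=\pi^2/10$ and, after continuation along $\beta_0$, $\mathcal R(z^+)=-\pi^2/10+\pi i\log\varphi$. Hence
\[
J(\beta_0)=\mathcal R(z^+)-\mathcal R(z^-)-\tfrac12\bigl(\Delta_1(\beta_0)\log z^--\Delta_0(\beta_0)\log(1-z^-)\bigr)=-\frac{\pi^2}5.
\]

The loops at $z^-$ are generated by the circles centered at $0$ and at $1$. Complex conjugation reverses these circles, so their values of $J$ are purely imaginary. By \eqref{bch}, $\re J(\beta)\in2\pi^2\Z$ for every loop $\beta$. Finally, for $\tilde\beta=\beta_0$, the last term of \eqref{bch} has real part in $\pi^2\Z$.
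\end{proof}

\subsection{The quotients of class four}

\begin{thm}\label{ten}
The groups $G^+/\gamma_5G^+$ and $G^-/\gamma_5G^-$ are not isomorphic. In particular $G^+\not\cong G^-$.
\end{thm}

\begin{proof}
For each arrangement, choose the base point of the fundamental group on the tangent to the unit circle at $P_0$. Suppose that the two groups are isomorphic. By Proposition \ref{rigid} and Theorem \ref{kohno}, there is an automorphism $\Psi$ of $\fn$ which is the identity modulo $\fn_{\ge2}$ and takes $\rho^+(G^+)$ onto $\rho^-(G^-)$. Its logarithm is a derivation. Since $\fn$ is graded, $\log\Psi=\delta_1+\delta_2+\delta_3$, where $\delta_j$ is a derivation of degree $j$. We apply Section \ref{derivations} to $\delta_1$ and $\delta_2$.

Let $\si_t=\tr{L_0,L_1,L_\infty}$ be one of $\si_7,\si_{7'},\si_8,\si_{8'}$. Let $z$ be the coordinate on the pencil of lines through $P_0$ which takes the values $0,1,\infty$ on $L_0,L_1,L_\infty$. It maps the complement of the arrangement to $\C-\{0,1\}$.

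We compute $z$ at the base point. Parametrize the lines through $P_0$ by the cotangent of their angle with the tangent, divided by $\cot2\vartheta$. The tangent has parameter $\infty$, and $a,b,b',a'$ have parameters $r,1,-1,-r$, where
\[
r=\frac{\cot\vartheta}{\cot2\vartheta}=1+\frac1{\cos2\vartheta}=2\pm\sqrt5.
\]
If $L_j$ has parameter $s_j$, then $z=(s_1-s_\infty)/(s_1-s_0)$ on the tangent. This is $(1+r)/(1-r)$ for $\si_7$ and $\si_{7'}$, and $(1-r)/2$ for $\si_8$ and $\si_{8'}$. In all four cases it equals $z^\pm$.

Put $v_j=L_j-L_\infty$ for $j=0,1$, so that $\si_t=v_0v_1$. Define a homomorphism $\varpi:\fn\to\ff$ by $\varpi(x)=v_0(x)\xi_0+v_1(x)\xi_1$ for $x\in\fh_1$. Then $\varpi\Omega=z^*\Omega_0$. The map $z$ is onto on $H_1$, and $\Gamma^\pm$ is nilpotent, so $\varpi$ maps $\rho^\pm(G^\pm)$ onto $\Gamma^\pm$. For $x\in\fh_1$, the definitions give
\[
\varpi\delta_1x=\nu_{\si_t}(x)\,\xi_{01},\qquad
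\varpi\delta_2x=\sum_{j=0}^1(M_{\si_t}v_j)(x)\,[\xi_{01},\xi_j],\qquad
\varpi\delta_3x=0.
\]
By Proposition \ref{scalar}, the first expression is $[y_1,\varpi x]$ for some fixed $y_1\in\ff_1$, and the second is $[\mu_t\xi_{01},\varpi x]$. Put $y=y_1+\mu_t\xi_{01}$. Then $\varpi\circ\log\Psi=\operatorname{ad}y\circ\varpi$ on the generators, and hence on $\fn$. It follows that $\exp(y)\,\Gamma^+\exp(-y)=\Gamma^-$.

By Lemma \ref{dilog}, each of $\mu_7,\mu_{7'},\mu_8,\mu_{8'}$ has real part in $-\pi^2/5+\pi^2\Z$. So $\re\lambda\in-4\pi^2/5+\pi^2\Z$, which contradicts Proposition \ref{key}.
\end{proof}

\subsection{Finite quotients and the quotients of class three}

\begin{prop}\label{three}
The groups $G^+$ and $G^-$ have isomorphic profinite completions, and $G^+/\gamma_4G^+\cong G^-/\gamma_4G^-$.
\end{prop}

\begin{proof}
Divide the second coordinate of the plane by $\sin2\vartheta$. The coordinates of the $P_j$ become fixed integer polynomials in $\cos2\vartheta=(-1\pm\sqrt5)/4$. So any automorphism of $\C$ which changes the sign of $\sqrt5$ takes $\cL^+$ to $\cL^-$. It induces an isomorphism of the profinite completions, which acts on homology through the cyclotomic character (see \cite[Theorem C(i)]{Su}). We may choose the automorphism to fix all roots of unity of $2$-power order. This gives an isomorphism of the pro-$2$ completions which is the identity on homology.

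Let $F$ be the free group on nine generators, one for each line other than $e$, and put $F_j=\gamma_jF/\gamma_{j+1}F$. By \cite{Ra}, $G^\pm$ is a quotient of $F$ by commutator relators. Their classes in $F_2$ are linearly independent, and span a subgroup $\Lambda$ which depends only on the lattice. Thus $G^\pm/\gamma_4G^\pm=(F/\gamma_4F)/N^\pm$, where $N^\pm\subset\gamma_2F/\gamma_4F$ projects onto $\Lambda$ and meets $F_3$ in $[\Lambda,F_1]$.

The subgroups with these two properties form a torsor under $\Hom(\Lambda,F_3/[\Lambda,F_1])$. An automorphism of $F/\gamma_4F$ which is trivial on $F_1$ acts on this torsor by a translation. The translation depends additively on the leading term of the automorphism, which can be any element of $\Hom(F_1,F_2)$. So the orbits form a torsor under a finitely generated abelian group $\mathcal O$. It is enough to show that $o=[N^+]-[N^-]\in\mathcal O$ is zero.

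All automorphisms which act as $-1$ on $F_1$ induce the same affine map on the set of orbits. Its linear part is $-1$, since they act as $1$ on $F_2$ and as $-1$ on $F_3$. Lifting complex conjugation to $F/\gamma_4F$, for each arrangement, we see that this map fixes both $[N^+]$ and $[N^-]$. Hence $2o=0$. The same construction for the pro-$2$ completions yields $\mathcal O\otimes\Z_2$, and by the first paragraph $o$ vanishes there. So $o$ has odd order, and $o=0$.
\end{proof}

\section{Arrangements with any number of lines}\label{any}

We need two known results. The first is the positive half of our theorem.

\begin{thm}[\cite{NY}, \cite{Ye}]\label{nine}
The projective fundamental group of a complex arrangement of at most 9 lines is determined by its incidence lattice.
\end{thm}

The second is a special case of the product theorem of Oka and Sakamoto.

\begin{prop}[\cite{OkSa}]\label{generic}
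Adding a generic line to a non-empty arrangement in $\C\PP^2$ replaces the fundamental group $G$ of the complement by $G\times\Z$.
\end{prop}

In particular, the affine group of an arrangement with no parallel lines is the product of its projective group with $\Z$.

\begin{thm}\label{main}
The incidence lattice determines the projective fundamental group of every real arrangement of $\ell$ lines if and only if $\ell\le9$. The same is true for the affine group, and for complex arrangements.

More precisely, for every $\ell\ge10$ there are two real arrangements of $\ell$ lines with isomorphic lattices whose projective groups have non-isomorphic quotients by $\gamma_5$, although their quotients by $\gamma_4$ and their profinite completions are isomorphic. The same holds for their affine groups.
\end{thm}

\begin{proof}
For $\ell\le9$, use Theorem \ref{nine} and Proposition \ref{generic}.

For $\ell\ge10$, add $\ell-10$ generic real lines to $\cL^\pm$, and take one more generic real line as the new line at infinity. The two lattices are isomorphic. The projective groups are $G^\pm\times\Z^{\ell-10}$, and the affine groups are $G^\pm\times\Z^{\ell-9}$. Proposition \ref{three} gives the required isomorphisms.

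Put $H^\pm=G^\pm/\gamma_5G^\pm$, and suppose that $H^+\times\Z^m\cong H^-\times\Z^m$. The planes of the local pencils span $V$, so no non-zero element of $\fh_1$ commutes with all of $\fh_1$. Hence $\Z^m$ is the radical of the commutator pairing on the abelianization of $H^\pm\times\Z^m$, and the map induced on the abelianizations preserves it. Therefore the composite
\[
H^+\to H^+\times\Z^m\to H^-\times\Z^m\to H^-
\]
is an isomorphism on $H_1$. It is onto, since $H^-$ is nilpotent. In the same way $H^-$ maps onto $H^+$. Finitely generated nilpotent groups are Hopfian, so $H^+\cong H^-$. This contradicts Theorem \ref{ten}.
\end{proof}

\begin{rem}
If parallel lines are allowed, the exact bound for the affine group is 8. Indeed, the nine lines of $\cL^\pm$ other than $e$ form real affine arrangements with isomorphic intersection posets and with groups $G^\pm$. For at most 8 affine lines, add the line at infinity and apply Theorem \ref{nine}.
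\end{rem}

\begin{thebibliography}{ACCM}

\bibitem[ACTY]{ACTY} Amram, M., Cohen, M., Teicher, M. and Ye, F., \emph{Moduli spaces of ten-line arrangements with double and triple points}, preprint (2013) [arXiv:1306.6105].

\bibitem[ATY]{ATY} Amram, M., Teicher, M. and Ye, F., \emph{Moduli spaces of arrangements of 10 projective lines with quadruple points}, Adv. Appl. Math. {\bf 51}, 392--418 (2013).

\bibitem[ACCM]{ACCM} Artal Bartolo, E., Carmona Ruber, J., Cogolludo-Agust\'in, J. I. and Marco Buzun\'ariz, M., \emph{Topology and combinatorics of real line arrangements}, Compos. Math. {\bf 141}, 1578--1588 (2005).

\bibitem[ACGM]{ACGM} Artal Bartolo, E., Cogolludo-Agust\'in, J. I., Guerville-Ball\'e, B. and Marco Buzun\'ariz, M., \emph{An arithmetic Zariski pair of line arrangements with non-isomorphic fundamental group}, RACSAM {\bf 111}, 377--402 (2017).

\bibitem[AGV]{AGV} Artal Bartolo, E., Guerville-Ball\'e, B. and Viu-Sos, J., \emph{Fundamental groups of real arrangements and torsion in the lower central series quotients}, Exp. Math. {\bf 29}, 28--35 (2020).

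\bibitem[Ch]{Ch} Chen, K.-T., \emph{Iterated path integrals}, Bull. Amer. Math. Soc. {\bf 83}, 831--879 (1977).

\bibitem[FY]{FY} Falk, M. and Yuzvinsky, S., \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. {\bf 143}, 1069--1088 (2007).

\bibitem[Fa]{Fa} Fan, K. M., \emph{Direct product of free groups as the fundamental group of the complement of a union of lines}, Michigan Math. J. {\bf 44}, 283--291 (1997).

\bibitem[GTV]{GTV} Garber, D., Teicher, M. and Vishne, U., \emph{$\pi_1$-classification of real arrangements with up to eight lines}, Topology {\bf 42}, 265--289 (2003).

\bibitem[Gu]{Gu} Guerville-Ball\'e, B., \emph{The loop-linking number of line arrangements}, Math. Z. {\bf 301}, 1821--1850 (2022).

\bibitem[Ko]{Ko} Kohno, T., \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. {\bf 92}, 21--37 (1983).

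\bibitem[Le]{Le} Lewin, L., \emph{Polylogarithms and Associated Functions}, North-Holland (1981).

\bibitem[LY]{LY} Libgober, A. and Yuzvinsky, S., \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. {\bf 121}, 337--361 (2000).

\bibitem[Ma]{Ma} Marco Buzun\'ariz, M., \emph{A description of the resonance variety of a line combinatorics via combinatorial pencils}, Graphs Combin. {\bf 25}, 469--488 (2009).

\bibitem[NY]{NY} Nazir, S. and Yoshinaga, M., \emph{On the connectivity of the realization spaces of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 11}, 921--937 (2012).

\bibitem[OkSa]{OkSa} Oka, M. and Sakamoto, K., \emph{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan {\bf 30}, 599--602 (1978).

\bibitem[Ra]{Ra} Randell, R., \emph{The fundamental group of the complement of a union of complex hyperplanes}, Invent. Math. {\bf 69}, 103--108 (1982). \emph{Correction}, Invent. Math. {\bf 80}, 467--468 (1985).

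\bibitem[Ry]{Ry} Rybnikov, G., \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. {\bf 45}, 137--148 (2011).

\bibitem[Su]{Su} Suciu, A. I., \emph{Profinite completions and cohomology jump loci}, preprint (2026) [arXiv:2609.38675].

\bibitem[Ye]{Ye} Ye, F., \emph{Classification of moduli spaces of arrangements of nine projective lines}, Pacific J. Math. {\bf 265}, 243--256 (2013).

\end{thebibliography}

\end{document}
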